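\documentclass[leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mcE}{\mathcal{E}_{\mathrm{VP}}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcX}{\mathcal{X}^\alpha}
\newcommand{\mcV}{\mathcal{V}^\alpha}
\newcommand{\mcZ}{\mathcal{Z}^\alpha}
\newcommand{\lea}{\lessapprox}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{A Short Proof of Modified Scattering for Dispersive, Collisionless Plasmas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pankavich determined the large time behavior of every compactly supported $C^2$ solution of the multispecies Vlasov-Poisson system whose electric field is $O(t^{-p})$ for some $p>5/3$. We give a short, self-contained proof of his theorem. In self-similar variables, one elementary inequality for the Coulomb kernel yields the sharp decay of the field, bounds on two derivatives of the flow, and the convergence of the modified characteristics in $C^2$. The asymptotic profiles and the modified scattering of the particle distributions follow by changing variables. The argument also reduces the error terms, from $t^{-1}\ln^m(t)$ with $4\le m\le 6$ to $t^{-1}\ln(t)$. For the field and the charge density, this rate is optimal unless the limiting charge density vanishes.
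\end{abstract}

\maketitle

\section{Introduction}

Consider $N$ species of particles with charges $q_\alpha\in\R$, masses $m_\alpha>0$, and distribution functions $f^\alpha(t,x,v)$, where $t\ge0$ and $x,v\in\R^3$. Put $\kappa_\alpha=q_\alpha/m_\alpha$ and $K(x)=x/(4\pi|x|^3)$. Without collisions or magnetic effects, the particles obey the Vlasov-Poisson system
\begin{equation}
\tag{VP}\label{VP}
\left\{\begin{aligned}
&\partial_tf^\alpha+v\cdot\nabla_xf^\alpha+\kappa_\alpha E\cdot\nabla_vf^\alpha=0,\qquad f^\alpha(0)=f_0^\alpha,\qquad \alpha=1,\dots,N,\\
&E=K*\rho,\qquad \rho(t,x)=\sum_\alpha q_\alpha\int f^\alpha(t,x,v)\,dv.
\end{aligned}\right.
\end{equation}
The current density $j=\sum_\alpha q_\alpha\int vf^\alpha\,dv$ satisfies $\partial_t\rho+\nabla_x\cdot j=0$. The particle numbers, total momentum, and energy
\[
\mcM^\alpha=\iint f^\alpha\,dvdx,\quad
\mcJ=\sum_\alpha m_\alpha\iint vf^\alpha\,dvdx,\quad
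\mcE=\sum_\alpha\frac{m_\alpha}2\iint|v|^2f^\alpha\,dvdx+\frac12\int|E|^2\,dx
\]
do not depend on time, and $\mcM=\sum_\alpha q_\alpha\mcM^\alpha$ is the net charge. Each $f^\alpha$ is constant along the characteristics $(\mcX,\mcV)(t,\tau,x,v)$, which solve
\begin{equation}\label{char}
\dot{\mathcal X}^\alpha=\mcV,\qquad \dot{\mathcal V}^\alpha=\kappa_\alpha E(t,\mcX),\qquad (\mcX,\mcV)|_{t=\tau}=(x,v).
\end{equation}

Classical solutions are global \cite{LP,Pfaf}; see also \cite{Glassey}. The field decays like $t^{-2}$ for small data \cite{BD} and for spherically symmetric plasmas of one species \cite{Horst}. For small data, modified scattering was proved by Choi and Kwon \cite{CK}, and the explicit logarithmic correction is due to Ionescu, Pausader, Wang, and Widmayer \cite{IPWW}. Flynn, Ouyang, Pausader, and Widmayer \cite{FOPW} then found a simpler small data proof by means of the pseudo-conformal inversion. Expansions in powers of $t^{-1}$ and $\ln(t)$ for smoother solutions appear in \cite{BV,ST}. More recently, Bigorgne \cite{Big} obtained modified scattering with no loss of Sobolev regularity, for small data and for perturbations of scattering solutions. Lagrangian arguments for related small data problems are given in \cite{Cav,HP,KW}.

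Pankavich \cite{Pan} showed that smallness can be replaced by a decay assumption on the field alone. The purpose of this paper is to give a simpler proof of his result.

\subsection{Overview and Organization}

Our setting is that of \cite{Pan}. The data $f_0^\alpha\in C_c^2(\R^6)$ are nonnegative, and $f^\alpha$ is the resulting $C^2$ solution, whose support $\mcS_f^\alpha(t)\subset\R^6$ stays bounded on bounded time intervals. Hence $E$ and the characteristics are $C^2$ in all arguments, and the flow preserves volume. The first two derivatives of $E$ in $x$, and of the flow in $(x,v)$, are bounded on bounded time intervals. The only further hypothesis is that
\begin{equation}
\tag{A}\label{A}
\|E(t)\|_\infty\lesssim t^{-p}\qquad\text{for some }p\in\left(\tfrac53,2\right].
\end{equation}
Here and below, with $L(t)=1+\ln(t)$, we write
\[
a\lesssim b\quad\text{if}\quad a(t)\le Cb(t),\qquad\qquad a\lea b\quad\text{if}\quad a(t)\le CL(t)^Cb(t),
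\]
for some $C>0$ and all $t\ge1$. The letter $\mcU$ denotes any closed ball in $\R^6$. Constants may depend on the solution, on $\mcU$, and on the initial time $\tau$ of a characteristic. The $C^k$ norm is the supremum norm of the derivatives of order at most $k$ at a fixed time, taken over the whole space unless a set is indicated.

As far as we know, \cite{Pan} contains the only earlier proof under \eqref{A}. It obtains the rate $t^{-2}$ by quoting a theorem of Schaeffer \cite{Sch}. It then estimates derivatives of the distributions and of the characteristics in two reference frames, treats $E$, $\nabla_xE$, $\rho$, and $j$ one at a time, proves lower bounds on two limiting Jacobians, and repeats the estimates to improve the logarithms. The proof below uses no result from \cite{Pan} or \cite{Sch}. It requires one kernel estimate and one Gronwall argument, all four profiles come from a single identity, and every phase space Jacobian that occurs equals one.

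\subsection{Main Results}

The first result is \cite[Theorem 1.1]{Pan}, with better rates and with the two corrections described in Remark \ref{Rcompare}.

\begin{theorem}\label{T1}
Under \eqref{A}, the following statements hold for each $\alpha=1,\dots,N$.
\begin{enumerate}
\item The limit $\mcV_\infty(\tau,x,v)=\lim_{t\to\infty}\mcV(t,\tau,x,v)$ exists, is $C^2$ on $[0,\infty)\times\R^6$, and is bounded on $[0,\infty)\times\mcU$. Uniformly in $(\tau,x,v)$,
\[
|\mcV(t,\tau,x,v)-\mcV_\infty(\tau,x,v)|\lesssim t^{-1}.
\]

\item Let $F^\alpha(t,v)=\int f^\alpha(t,x,v)\,dx$ and $\mcP=\sum_\alpha q_\alpha F^\alpha$. There is $F_\infty^\alpha\in C_c^2(\R^3)$, supported in $\Omega_v^\alpha=\mcV_\infty(0,\mcS_f^\alpha(0))$, such that with $\mcP_\infty=\sum_\alpha q_\alpha F_\infty^\alpha$,
\[
\|F^\alpha(t)-F_\infty^\alpha\|_\infty+\|\mcP(t)-\mcP_\infty\|_\infty\lesssim t^{-1},\qquad \int\mcP_\infty(v)\,dv=\mcM.
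\]

\item With $E_\infty=K*\mcP_\infty$, each of the quantities
\begin{align*}
&\sup_x\left|t^2E(t,x)-E_\infty\left(\frac xt\right)\right|,&
&\sup_x\left|t^3\nabla_xE(t,x)-\nabla E_\infty\left(\frac xt\right)\right|,\\
&\sup_x\left|t^3\rho(t,x)-\mcP_\infty\left(\frac xt\right)\right|,&
&\sup_x\left|t^3j(t,x)-\frac xt\mcP_\infty\left(\frac xt\right)\right|
\end{align*}
is $\lesssim t^{-1}L(t)$.

\item The modified characteristics $\mcZ=\mcX-t\mcV+\kappa_\alpha\ln(t)E_\infty(\mcV)$ tend to a function $\mcZ_\infty\in C^2([0,\infty)\times\R^6)$ as $t\to\infty$. For each $\tau\ge0$ this limit is bounded on $\mcU$, and
\[
\sup_{(x,v)\in\mcU}|\mcZ(t,\tau,x,v)-\mcZ_\infty(\tau,x,v)|\lesssim t^{-1}L(t).
\]

\item Let $\Omega_z^\alpha=\mcZ_\infty(1,\mcS_f^\alpha(1))$. There is $f_\infty^\alpha\in C_c^2(\R^6)$, supported in $\Omega_z^\alpha\times\Omega_v^\alpha$, such that
\[
\sup_{(x,v)\in\R^6}\left|f^\alpha\big(t,x+tv-\kappa_\alpha\ln(t)E_\infty(v),v\big)-f_\infty^\alpha(x,v)\right|\lesssim t^{-1}L(t).
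\]
Moreover,
\[
\iint f_\infty^\alpha\,dvdx=\mcM^\alpha,\quad
\sum_\alpha m_\alpha\iint vf_\infty^\alpha\,dvdx=\mcJ,\quad
\sum_\alpha\frac{m_\alpha}2\iint|v|^2f_\infty^\alpha\,dvdx=\mcE.
\]
\end{enumerate}
\end{theorem}

The same argument gives \cite[Theorem 1.2]{Pan} and removes the logarithm from its bound on $\nabla_xE$.

\begin{theorem}\label{T2}
Suppose that \eqref{A} holds and $\mcP_\infty\equiv0$, so that $E_\infty\equiv0$. Then the rates in Theorem \ref{T1} improve to $t^{-2}$ in parts (1) and (2), and to $t^{-1}$ in parts (3), (4), and (5). In particular,
\[
\|E(t)\|_\infty\lesssim t^{-3},\qquad \|\nabla_xE(t)\|_\infty+\|\rho(t)\|_\infty+\|j(t)\|_\infty\lesssim t^{-4}.
\]
\end{theorem}

\begin{remark}\label{Rcompare}
The errors in \cite[Theorem 1.1]{Pan} are $t^{-1}\ln^m(t)$, with $m=4$ in parts (2), (4), (5) and $m=4,6,5,5$ in part (3). Two details of that statement, in its arXiv version, need correction. First, the coefficient of $\ln(t)$ in $\mcZ$ is printed as $q_\alpha$, while the proof there uses the correct value $q_\alpha/m_\alpha$. Second, it asserts that $\iint vf_\infty^\alpha=\iint vf_0^\alpha$ for each species separately. This can fail when $N\ge2$, since the species exchange momentum; see Remark \ref{Rmomentum}. We therefore state the identity for the total momentum.
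\end{remark}

\subsection{Strategy of the Proof}

We use the variables $y=x-tv$ and $\xi=x/t$ and the rescaled field $G(t,\xi)=t^2E(t,t\xi)$. Suppose that $G=O(t^a)$ with $a>0$. Then $y=O(t^a)$ on the support of the solution, so the flux in the rescaled continuity equation is $O(t^{4a})$. That equation shows that $G$ changes by $O(t^{4a-1}L(t))$ between times $t$ and $2t$. Thus the exponent improves whenever $a<1/3$, which is exactly the condition $p>5/3$. Once $G$ is bounded, we ignore all powers of $\ln(t)$ until the modified characteristics are known to converge in $C^2$. The distributions are then bounded in $C^2$ in the modified variables, and the final rates can be read off in one step.

Several ingredients are borrowed. The variables, and the idea of controlling time increments of the field by the continuity equation and a splitting of the kernel, come from \cite[Sections 1.1 and 2]{FOPW}, where they serve a small data bootstrap. Lemma \ref{LK} and Corollary \ref{Cinc} are versions of those estimates for compact supports. The logarithmic Gronwall argument in Lemma \ref{Lflow} is of a classical type \cite{Glassey}. Constructing $f_\infty^\alpha$ from limits of characteristics follows \cite{Pan}. In Lemma \ref{LW} we freeze the velocity at its limit and use H\"older continuity to avoid losing a derivative, as Cavanagh \cite{Cav} does at the $C^1$ level for the Vlasov-Hartree system. Evaluating the correction at $x/t$ and splitting the flux accordingly, as in Lemma \ref{Lrates}, has a counterpart in the work of Huang and Xie \cite{HX}. Our contribution is to show that these tools close for large data under \eqref{A} alone, at the $C^2$ level and with the optimal rate. The conclusion of Lemma \ref{Ldecay} is known from \cite{Pan,Sch}, and we have not compared its proof with Schaeffer's.

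Section \ref{Sprelim} contains the bounds on the field and the flow. Section \ref{Slimits} constructs their limits, Section \ref{Sprofiles} gives the asymptotic profiles, and Section \ref{Sscatter} treats the distribution functions. The theorems are assembled in Section \ref{Sproofs}, where we also prove sharpness.

\section{Preliminaries}\label{Sprelim}

\subsection{The Self-Similar Frame}

From now on $t\ge1$, and we omit $\alpha$ when only one species is involved. We label particles by their position in phase space at time $1$. Thus we let $S=\mcS_f^\alpha(1)$ and define the following functions on $\R^6$:
\[
(X_t,V_t)=(\mcX,\mcV)(t,1,\cdot,\cdot),\qquad Y_t=X_t-tV_t,\qquad \Xi_t=X_t/t,\qquad \Phi_t=(Y_t,\Xi_t).
\]
The map $\Phi_t$ is a $C^2$ diffeomorphism with Jacobian one. With $G(t,\xi)=t^2E(t,t\xi)$, the system \eqref{char} becomes
\begin{equation}\label{flow}
\dot\Xi_t=-t^{-2}Y_t,\qquad \dot Y_t=-\kappa t^{-1}G(t,\Xi_t),\qquad V_t=\Xi_t-t^{-1}Y_t.
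\end{equation}
Put $g(t,y,\xi)=f(t,t\xi,\xi-y/t)$, so that $g(t)=f(1)\circ\Phi_t^{-1}$, and
\[
\sigma(t,\xi)=\sum_\alpha q_\alpha\int g^\alpha(t,y,\xi)\,dy,\qquad
\Gamma(t,\xi)=\sum_\alpha q_\alpha\int y\,g^\alpha(t,y,\xi)\,dy.
\]
The substitution $v=\xi-y/t$ and the homogeneity of $K$ give
\begin{equation}\label{dict}
t^3\rho(t,t\xi)=\sigma,\qquad t^3j(t,t\xi)=\xi\sigma-t^{-1}\Gamma,\qquad G=K*\sigma,
\end{equation}
and the equation $\partial_t\rho+\nabla_x\cdot j=0$ becomes
\begin{equation}\label{cont}
\partial_t\sigma=t^{-2}\,\nabla\cdot\Gamma.
\end{equation}

By \eqref{A}, $\|E(t)\|_\infty$ is integrable, so $V_t$ and $\Xi_t$ are bounded on $S$. Hence $\sigma(t)$ and $\Gamma(t)$ are supported in a ball that does not depend on $t$. By \eqref{flow},
\begin{equation}\label{R}
\sup_{\mcU}|Y_t|\lesssim R(t):=1+\int_1^t\|G(s)\|_\infty\frac{ds}s.
\end{equation}
The integrals defining $\sigma$ and $\Gamma$ therefore extend over $|y|\lesssim R(t)$, and for $k=0,1,2$,
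\begin{equation}\label{N}
\mcN_k(t):=\sup_{1\le s\le t}\big(\|\sigma(s)\|_{C^k}+\|\Gamma(s)\|_{C^k}\big)\lesssim R(t)^4\max_\alpha\sup_{1\le s\le t}\|g^\alpha(s)\|_{C^k}.
\end{equation}

Finally, let $u\in C_c^2(\R^6)$, and let $\Phi$ be a $C^2$ diffeomorphism of $\R^6$ with Jacobian one. If $\mu_k\ge1$ bounds $|D^k\Phi|$ on the support of $u$, then
\begin{equation}\label{inverse}
\|u\circ\Phi^{-1}\|_{C^1}\le C_u\,\mu_1^5,\qquad \|u\circ\Phi^{-1}\|_{C^2}\le C_u\,\mu_1^{15}\mu_2.
\end{equation}
Indeed, Cramer's rule gives $|(D\Phi)^{-1}|\le C|D\Phi|^5$, and differentiating $\Phi^{-1}\circ\Phi=\mathrm{id}$ twice gives $|(D^2\Phi^{-1})\circ\Phi|\le|(D\Phi)^{-1}|^3|D^2\Phi|$.

\subsection{Estimates of the Field and the Flow}

If $\phi$ is bounded and supported in a ball $B\subset\R^3$, then the bound $|K(\xi)|\le|\xi|^{-2}$ gives
\begin{equation}\label{trivial}
|K*\phi(\xi)|\le C_B(1+|\xi|)^{-2}\|\phi\|_\infty.
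\end{equation}
The only other estimate on $K$ that we need is the following.

\begin{lemma}\label{LK}
Let $\phi$ and $\psi$ be continuous and supported in a ball $B$, with $\phi=\nabla\cdot\psi$ in the sense of distributions. Then for every $\lambda\ge2$,
\[
\|K*\phi\|_\infty\le C_B\left(\lambda^{-1}\|\phi\|_\infty+\ln(\lambda)\|\psi\|_\infty\right).
\]
\end{lemma}

\begin{proof}
Let $K_\lambda(\xi)=\frac1{4\pi}\xi(|\xi|^2+\lambda^{-2})^{-3/2}$. This kernel is smooth, so
\[
K*\phi=(K-K_\lambda)*\phi+\sum_i\partial_iK_\lambda*\psi_i.
\]
By scaling, $\|K-K_\lambda\|_1=\lambda^{-1}\|K-K_1\|_1$, which is finite because $K-K_1=O(|\xi|^{-4})$ at infinity. Also, $|\nabla K_\lambda|\le C(|\xi|+\lambda^{-1})^{-3}$. This function has integral at most $C\ln(\lambda)$ over the unit ball and is at most $C$ outside it.
\end{proof}

\begin{corollary}\label{Cinc}
For $k=0,1,2$ and $t\le t'\le2t$, we have $\|G(t')-G(t)\|_{C^k}\lesssim t^{-1}L(t)\,\mcN_k(2t)$.
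\end{corollary}

\begin{proof}
Let $|\beta|\le k$. By \eqref{cont}, Lemma \ref{LK} applies to $\phi=\partial^\beta\sigma(t')-\partial^\beta\sigma(t)$ and $\psi=\int_t^{t'}s^{-2}\partial^\beta\Gamma(s)\,ds$. Take $\lambda=2t$.
\end{proof}

The case $k=0$ already gives the sharp decay of the field.

\begin{lemma}\label{Ldecay}
We have $\|G(t)\|_\infty\lesssim1$, that is, $\|E(t)\|_\infty\lesssim t^{-2}$. Consequently $R\lesssim L$ and $\mcN_0\lea1$.
\end{lemma}

\begin{proof}
Call $a>0$ admissible if $\|G(t)\|_\infty\lesssim t^a$. For such $a$ we have $R\lesssim t^a$. Since $\|g(t)\|_\infty$ is constant, \eqref{N} and Corollary \ref{Cinc} give
\[
\|G(t')-G(t)\|_\infty\lesssim t^{4a-1}L(t),\qquad t\le t'\le2t.
\]
Summing over dyadic intervals, we see that every $b>\max\{0,4a-1\}$ is admissible, and that $G$ is bounded if $a<1/4$. The infimum $a_*$ of the admissible exponents thus satisfies $a_*\le\max\{0,4a_*-1\}$. But \eqref{A} gives $a_*\le2-p<1/3$, so $4a_*-1<a_*$. Hence $a_*=0$, and some $a<1/4$ is admissible.
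\end{proof}

Next, one argument handles both the first and the second derivatives of the flow.

\begin{lemma}\label{Lflow}
For $k=1,2$ we have $\max_\alpha\|D^k\Phi_t^\alpha\|_\infty\lea1$ and $\mcN_k\lea1$.
\end{lemma}

\begin{proof}
We treat $k=1$ and then $k=2$, so that $\mcN_{k-1}\lea1$ is known in each case. Define the finite, nondecreasing functions
\[
M(t)=e+\max_\alpha\sup_{1\le s\le t}\|D^k\Phi_s^\alpha\|_\infty,\qquad Q(t)=e+\int_1^ts^{-2}M(s)\,ds.
\]
By \eqref{N} and \eqref{inverse}, together with the bound on $D\Phi_t$ if $k=2$, we have $\mcN_k\lea M^5$. Each derivative of $\sigma$ of order between $1$ and $k$ is the divergence of a vector field bounded by $\mcN_{k-1}$. Lemma \ref{LK} with $\lambda=M^5$ therefore gives
\[
\|G(t)\|_{C^k}\lea\ln M.
\]
The first equation in \eqref{flow} gives $\|D^k\Xi_t\|_\infty\lesssim Q$. By the chain rule,
\[
\|D^k[G(t,\Xi_t)]\|_\infty\lea Q\ln M,
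\]
where for $k=2$ the term $\nabla^2G\,[D\Xi_t,D\Xi_t]$ is $\lea\ln M$ by the case $k=1$. Integrating the second equation in \eqref{flow} costs one more factor of $L$, and so
\begin{equation}\label{MQ}
M\lea Q\ln M.
\end{equation}
Since $\ln M\le M^{1/2}$, this implies $M\lea Q^2$, and hence $\ln M\lea\ln Q$. Inserting this in \eqref{MQ}, we find
\[
\frac d{dt}\ln\ln Q=\frac{M}{t^2Q\ln Q}\lea t^{-2}
\]
almost everywhere. Thus $Q$ is bounded, $M\lea1$, and $\mcN_k\lea1$.
\end{proof}

\section{Limits of the Field and the Characteristics}\label{Slimits}

With $\mcN_2$ under control, Corollary \ref{Cinc} produces the limiting field. We call it $G_\infty$ until it is identified with $E_\infty$ in Lemma \ref{LF}.

\begin{lemma}\label{LG}
There is $G_\infty$ with $\|G_\infty\|_{C^2}<\infty$ and $\|G(t)-G_\infty\|_{C^2}\lea t^{-1}$. Moreover, $\nabla^2G_\infty$ is uniformly H\"older continuous with exponent $1/2$.
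\end{lemma}

\begin{proof}
The first claim follows by summing Corollary \ref{Cinc} over the intervals $[2^nt,2^{n+1}t]$, $n\ge0$. For the second, let $\eta\in\R^3$ with $0<|\eta|\le1$, and set $t=1/|\eta|$. For $|\beta|=2$, apply Lemma \ref{LK} with $\lambda=2t$ to
\[
\phi=\partial^\beta\sigma(t,\cdot+\eta)-\partial^\beta\sigma(t),\qquad \psi=\eta\int_0^1\partial^\beta\sigma(t,\cdot+\theta\eta)\,d\theta.
\]
This gives $\|\nabla^2G(t,\cdot+\eta)-\nabla^2G(t)\|_\infty\lea t^{-1}$. By the first claim the same bound holds for $G_\infty$, and $t^{-1}L(t)^C\lesssim t^{-1/2}=|\eta|^{1/2}$.
\end{proof}

The logarithmic correction may be evaluated at either $V_t$ or $\Xi_t$. The first choice appears in Theorem \ref{T1}, and the second is suited to the densities. Accordingly, let
\[
W_t=\big(Y_t+\kappa\ln(t)G_\infty(V_t),\,V_t\big)=:(Z_t,V_t),\qquad
\widetilde W_t=\big(Y_t+\kappa\ln(t)G_\infty(\Xi_t),\,\Xi_t\big).
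\]
These maps are obtained from $(X_t,V_t)$ and $\Phi_t$ by shears, so they are $C^2$ diffeomorphisms of $\R^6$ with Jacobian one.

\begin{lemma}\label{LW}
Both $W_t$ and $\widetilde W_t$ converge in $C^2(\mcU)$, for every $\mcU$, to the same map $W_\infty=(Z_\infty,V_\infty)$. In particular, $W_\infty$ is $C^2$ and $\det DW_\infty=1$.
\end{lemma}

\begin{proof}
By \eqref{R} and Lemmas \ref{Ldecay} and \ref{Lflow}, $\|Y_t\|_{C^2(\mcU)}\lea1$. Let $U_t$ stand for either $\Xi_t$ or $V_t$. The first and third equations in \eqref{flow} show that there is $V_\infty$, the same in both cases, with
\[
\|U_t-V_\infty\|_{C^2(\mcU)}\lea t^{-1}.
\]
The chain rule and Lemma \ref{LG} then give
\[
\|G_\infty(U_t)-G_\infty(V_\infty)\|_{C^2(\mcU)}+\|G(t,\Xi_t)-G_\infty(V_\infty)\|_{C^2(\mcU)}\lea t^{-1/2}.
\]
On the other hand, the second equation in \eqref{flow} yields
\[
Y_t+\kappa\ln(t)G_\infty(U_t)=Y_1-\kappa\int_1^t\big[G(s,\Xi_s)-G_\infty(V_\infty)\big]\frac{ds}s+\kappa\ln(t)\big[G_\infty(U_t)-G_\infty(V_\infty)\big].
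\]
In $C^2(\mcU)$, the integral converges and the last term tends to zero.
\end{proof}

\begin{corollary}\label{Ch}
The functions
\[
h(t,z,v)=f\big(t,z+tv-\kappa\ln(t)G_\infty(v),v\big),\qquad
\tilde h(t,z,\xi)=g\big(t,z-\kappa\ln(t)G_\infty(\xi),\xi\big)
\]
are supported in a fixed ball of $\R^6$ and satisfy $\|h(t)\|_{C^2}+\|\tilde h(t)\|_{C^2}\lesssim1$.
\end{corollary}

\begin{proof}
We have $h(t)=f(1)\circ W_t^{-1}$ and $\tilde h(t)=f(1)\circ\widetilde W_t^{-1}$. Apply Lemma \ref{LW} with $\mcU\supset S$, and then \eqref{inverse}.
\end{proof}

\section{Profiles of the Field and Macroscopic Densities}\label{Sprofiles}

We now keep track of logarithms. To prove both theorems at once, set
\[
\omega(t)=t^{-1}\big(1+\|G_\infty\|_{C^2}\ln(t)\big),
\]
and note that $\int_t^\infty s^{-1}\omega(s)\,ds\lesssim\omega(t)$.

\begin{lemma}\label{Lrates}
There is $\sigma_\infty\in C_c^1(\R^3)$ such that $G_\infty=K*\sigma_\infty$ and
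\[
\|\sigma(t)-\sigma_\infty\|_{C^1}+\|G(t)-G_\infty\|_{C^1}+\sup_\xi\left|t^3j(t,t\xi)-\xi\sigma_\infty(\xi)\right|\lesssim\omega(t).
\]
\end{lemma}

\begin{proof}
Translating the variable of integration in $\Gamma$ gives
\[
\Gamma(t,\xi)=\sum_\alpha q_\alpha\int\big(z-\kappa_\alpha\ln(t)G_\infty(\xi)\big)\,\tilde h^\alpha(t,z,\xi)\,dz.
\]
Hence $\|\Gamma(t)\|_{C^2}\lesssim t\omega(t)$ by Corollary \ref{Ch}, and $\|\partial_t\sigma(t)\|_{C^1}\lesssim t^{-1}\omega(t)$ by \eqref{cont}. Integration in time produces $\sigma_\infty$ and the first bound. The other claims follow from \eqref{dict} and \eqref{trivial}, because $\sigma(t)$ is supported in a fixed ball.
\end{proof}

\section{Modified Scattering and Convergence of the Spatial Average}\label{Sscatter}

The rate for the field passes to the characteristics, and from them to the distribution function.

\begin{lemma}\label{Lscatter}
There is $f_\infty\in C_c^2(\R^6)$, supported in $W_\infty(S)$, such that
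\[
\sup_{\mcU}|W_t-W_\infty|+\|h(t)-f_\infty\|_\infty\lesssim\omega(t).
\]
\end{lemma}

\begin{proof}
We have $|\dot V_t|\lesssim t^{-2}$ and
\[
\dot Z_t=\kappa t^{-1}\big[G_\infty(V_t)-G(t,\Xi_t)\big]+\kappa\ln(t)\nabla G_\infty(V_t)\dot V_t.
\]
On $\mcU$ we have $|V_t-\Xi_t|=t^{-1}|Y_t|\lesssim\omega(t)$, because $Z_t$ is bounded there. By Lemma \ref{Lrates}, the bracket is then $\lesssim\omega(t)$. Thus $|\dot W_t|\lesssim t^{-1}\omega(t)$ on $\mcU$, which gives the first bound.

Differentiating $h(t,W_t)=f(1)$ in time gives $(\partial_th)(t,W_t)=-\dot W_t\cdot(\nabla h)(t,W_t)$. The right side vanishes outside $S$, and $W_t$ is onto. Corollary \ref{Ch} therefore yields $\|\partial_th(t)\|_\infty\lesssim t^{-1}\omega(t)$, and $h(t)$ converges at the stated rate to a continuous function $f_\infty$.

Since $h(t)$ is supported in $W_t(S)$, its limit vanishes outside the compact set $W_\infty(S)$. Moreover, $f_\infty\circ W_\infty=f(1)$ on $\R^6$. By Lemma \ref{LW} and the inverse function theorem, near any point of $W_\infty(S)$ the function $f_\infty$ is the composition of $f(1)$ with a $C^2$ local inverse of $W_\infty$. Hence $f_\infty\in C_c^2(\R^6)$.
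\end{proof}

\begin{lemma}\label{LF}
The function $F_\infty(v)=\int f_\infty(z,v)\,dz$ belongs to $C_c^2(\R^3)$, is supported in $V_\infty(S)$, and satisfies
\[
\|F(t)-F_\infty\|_\infty\lesssim\int_t^\infty s^{-2}\|G(s)\|_{C^1}\,ds\lesssim t^{-1}.
\]
Furthermore, $\sigma_\infty=\mcP_\infty$ and $G_\infty=E_\infty$.
\end{lemma}

\begin{proof}
Since $F(t,v)=\int h(t,z,v)\,dz$, Corollary \ref{Ch} and Lemma \ref{Lscatter} give the regularity and support of $F_\infty$ and show that $F(t)\to F_\infty$ uniformly. Integrating the Vlasov equation in $x$, we find
\[
\partial_tF=-\kappa\nabla_v\cdot\int Ef\,dx=-\frac{\kappa}{t^2}\,\nabla_v\cdot\int G\Big(t,v+\frac{z-\kappa\ln(t)G_\infty(v)}t\Big)h(t,z,v)\,dz.
\]
By Corollary \ref{Ch}, this is $\lesssim t^{-2}\|G(t)\|_{C^1}$ in absolute value, and the rate follows. Finally, for $\chi\in C_c(\R^3)$,
\[
\int\chi\,\sigma(t)\,d\xi=\sum_\alpha q_\alpha\iint\chi(\Xi_t^\alpha)f^\alpha(1)\,dvdx,\qquad
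\int\chi\,\mcP(t)\,dv=\sum_\alpha q_\alpha\iint\chi(V_t^\alpha)f^\alpha(1)\,dvdx.
\]
The right sides have the same limit by Lemma \ref{LW}. Hence $\sigma_\infty=\mcP_\infty$ and $G_\infty=K*\mcP_\infty=E_\infty$.
\end{proof}

\section{Proofs of the Theorems and Sharpness of the Rate}\label{Sproofs}

\begin{proof}[Proof of Theorem \ref{T1}]
The map $w(\tau,x,v)=(\mcX,\mcV)(1,\tau,x,v)$ is $C^2$. For fixed $\tau$, it takes $\mcU$ into a ball and $\mcS_f^\alpha(\tau)$ onto $S$. Since $G_\infty=E_\infty$,
\[
(\mcZ,\mcV)(t,\tau,x,v)=W_t(w(\tau,x,v)).
\]
By Lemma \ref{LW}, the limit $(\mcZ_\infty,\mcV_\infty)=W_\infty\circ w$ exists and is $C^2$, with $\Omega_z^\alpha=Z_\infty(S)$ and $\Omega_v^\alpha=V_\infty(S)$. Part (1) follows from Lemma \ref{Ldecay} and the inequalities
\begin{equation}\label{Vrate}
|\mcV_\infty-v|\le|\kappa_\alpha|\int_0^\infty\|E(s)\|_\infty\,ds,\qquad
|\mcV(t)-\mcV_\infty|\le|\kappa_\alpha|\int_t^\infty\|E(s)\|_\infty\,ds.
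\end{equation}
Because $\omega(t)\lesssim t^{-1}L(t)$, part (3) follows from Lemma \ref{Lrates}. Lemmas \ref{Lscatter} and \ref{LF} give parts (2), (4), and (5), apart from the conservation laws.

To obtain these, recall that $h^\alpha(t)\to f_\infty^\alpha$ uniformly, with supports in a fixed ball. For every continuous $\chi$, it follows that
\begin{equation}\label{moments}
\iint\chi(v)f^\alpha(t)\,dvdx=\iint\chi(v)h^\alpha(t)\,dvdz\longrightarrow\iint\chi(v)f_\infty^\alpha\,dvdz.
\end{equation}
The choices $\chi=1$ and $\chi=v$ give the identities for $\mcM^\alpha$, $\mcM$, and $\mcJ$. The choice $\chi=|v|^2$ gives the identity for $\mcE$, because $\|E(t)\|_2^2=t^{-1}\|G(t)\|_2^2\lesssim t^{-1}\|\sigma(t)\|_\infty^2\to0$ by \eqref{trivial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Now $G_\infty\equiv0$ and $\omega(t)=t^{-1}$, so Lemmas \ref{Lrates} and \ref{Lscatter} give the rate $t^{-1}$ in parts (3), (4), and (5). In particular, $\|G(t)\|_{C^1}\lesssim t^{-1}$. Inserting this in \eqref{Vrate} and Lemma \ref{LF} gives the rate $t^{-2}$ in parts (1) and (2).
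\end{proof}

The proofs are complete. We next show that the remaining logarithm cannot be removed, in agreement with the form of the expansions in \cite{BV,ST}.

\begin{lemma}\label{Lsharp}
If $\mcP_\infty\not\equiv0$, and in particular if $\mcM\ne0$, then there is $c>0$ such that the errors for $E$, $\nabla_xE$, and $\rho$ in Theorem \ref{T1}(3) are each at least $ct^{-1}\ln(t)$ for large $t$.
\end{lemma}

\begin{proof}
Let $n=\sum_\alpha q_\alpha^2m_\alpha^{-1}F_\infty^\alpha\ge0$. For a test function $\chi$, we have $\int\chi\Gamma(t)\,d\xi=\sum_\alpha q_\alpha\iint\chi(\Xi_t^\alpha)Y_t^\alpha f^\alpha(1)\,dvdx$. By Lemma \ref{LW}, $Y_t/\ln(t)\to-\kappa E_\infty(V_\infty)$ uniformly on $S$, and by \eqref{moments}, $V_\infty$ pushes $f(1)$ forward to $F_\infty$. Hence $\Gamma(t)/\ln(t)\to-nE_\infty$ as distributions. Integrating \eqref{cont} over $[t,\infty)$, we obtain, in the same sense,
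\[
\frac t{\ln(t)}\nabla\cdot\big(G(t)-E_\infty\big)=\frac t{\ln(t)}\big(\sigma(t)-\mcP_\infty\big)\longrightarrow\nabla\cdot(nE_\infty).
\]
If one of the three errors were $o(t^{-1}\ln(t))$ along a sequence $t\to\infty$, this limit would vanish. As $E_\infty$ is a gradient and $n$ has compact support, integration by parts would then give $\int n|E_\infty|^2\,dv=0$. This is impossible, because $n>0$ and $\nabla\cdot E_\infty\ne0$ on the nonempty open set $\{\mcP_\infty\ne0\}$.
\end{proof}

\begin{remark}\label{Rmomentum}
The momentum of a single species need not be conserved in the limit. Let $N=2$ and $q_\alpha=m_\alpha=1$. Take a spherically symmetric $0\le f_0\in C_c^2(\R^6)$ that is positive near the origin. By \cite{BD}, after $f_0$ is multiplied by a small positive constant, the one-species solution with this datum satisfies \eqref{A} with $p=2$. Set $f_0^1=\chi f_0\not\equiv0$ and $f_0^2=(1-\chi)f_0$, where $0\le\chi\le1$ is smooth and supported in $H=\{x_1>0,\ v_1>0\}$. Then $f^1+f^2$ is that one-species solution, so $E(t,x)$ is a nonnegative multiple of $x$, and a positive one at $t=0$ for $x\ne0$. Hence characteristics that start in $H$ remain there, and
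\[
\frac d{dt}\iint v_1f^1\,dvdx=\iint E_1f^1\,dvdx\ge0,
\]
with strict inequality at $t=0$. By \eqref{moments}, $\iint v_1f_\infty^1\,dvdx>\iint v_1f_0^1\,dvdx$.
\end{remark}

\end{document}
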